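\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ds}{d_{\bS}}
\newcommand{\ip}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Flatness of $\Omega$-symmetric measures]{$\Omega$-symmetric measures and the angles of a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 28A78, 42B20}
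\keywords{Symmetric measures, rectifiability, singular integrals, principal values}

\begin{document}

\begin{abstract}
Let $\Omega$ be an odd map of the unit circle to itself. A measure $\mu$ in the plane is $\Omega$-symmetric if
\[
\int_{B(x,r)} |x-y|\,\Omega\Big(\frac{x-y}{|x-y|}\Big)\,d\mu(y)=0 \quad\text{for all } x\in\spt\mu \text{ and } r>0.
\]
Villa proved that such a measure, if Ahlfors $1$-regular, is a multiple of length on a line, provided that $\Omega$ is $C^2$ and bi-Lipschitz with constant close to $1$. We give a short proof, which uses only the trigonometry of a triangle and a telescoping sum. It applies to every odd bi-Lipschitz $\Omega$, and to every measure without atoms for which $\mu(B(0,R))/R$ does not tend to infinity. Villa's rectifiability criterion in terms of principal values follows for all these kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

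Symmetric measures were introduced by Mattila \cite{mat95}. They are the measures for which every ball centred on the support has its centre of mass at its centre, and they arise as blow-ups of measures whose Cauchy transform exists in the sense of principal values. Mattila described them in the plane, and Mattila and Preiss \cite{MP} studied them in higher dimensions. Huovinen \cite{huovinen} treated the analogous notion for the kernels $z^k/|z|^{k+1}$ with $k$ odd, and Jaye and Merch\'an \cite{JM1,JM2} related symmetry to principal values for general odd kernels. This note concerns the following setting, studied by Villa \cite{villa}.

Let $\bS\subset\C$ be the unit circle, with geodesic distance $\ds$. Given an odd continuous map $\Omega:\bS\to\bS$, put $K(z)=|z|\,\Omega(z/|z|)$ and $K(0)=0$.

\begin{definition}
A point $x\in\C$ is a \emph{point of symmetry} of a Radon measure $\mu$ if
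\[
\int_{B(x,r)}K(x-y)\,d\mu(y)=0\quad\text{for all } r>0 .
\]
The measure is \emph{$\Omega$-symmetric} if this holds at every $x\in\spt\mu$.
\end{definition}

A non-zero measure $\mu$ is \emph{Ahlfors $1$-regular} if, for some constant $C_0$, we have $C_0^{-1}r\le\mu(B(x,r))\le C_0r$ whenever $x\in\spt\mu$ and $r>0$. It is \emph{flat} if $\mu=c\,\cH^1|_L$ for a line $L$ and a constant $c>0$. The main theorem of \cite{villa} states that Ahlfors $1$-regular $\Omega$-symmetric measures are flat when $\Omega$ is odd, $C^2$, and bi-Lipschitz with constant $1+\delta_\Omega$, where $\delta_\Omega\le 1/20$. We shall prove the following stronger statement.

\begin{theorem}\label{t:main}
Let $\Omega:\bS\to\bS$ be odd and continuous, and suppose that for some $\lambda>0$
\begin{equation}\label{e:lambda}
\ds(\Omega(u),\Omega(v))\ge\lambda\,\ds(u,v)\quad\text{for all } u,v\in\bS .
\end{equation}
Let $\mu$ be a non-zero $\Omega$-symmetric Radon measure in $\C$ such that
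\begin{equation}\label{e:Theta}
\Theta:=\liminf_{R\to\infty}\frac{\mu(B(0,R))}{R}<\infty .
\end{equation}
Then $\spt\mu$ is contained in a line. If moreover $\mu$ has no atoms, then $\mu$ is flat.
\end{theorem}

An Ahlfors $1$-regular measure has no atoms and satisfies \eqref{e:Theta}. So Villa's theorem follows on taking $\lambda=(1+\delta_\Omega)^{-1}$, whatever the size of $\delta_\Omega$.

Mattila and Preiss \cite[Remark 4.4(2)]{MP} asked for which kernels the existence of principal values implies rectifiability. Villa used his theorem to show that his kernels have this property, and the same deduction now covers all odd bi-Lipschitz maps.

\begin{corollary}\label{c:pv}
Let $\Omega$ be as in Theorem \ref{t:main} and let $\mu$ be a Radon measure in $\C$. Suppose that at $\mu$-almost every $x$ we have
\begin{equation}\label{e:density}
0<\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{r}\le\limsup_{r\downarrow0}\frac{\mu(B(x,r))}{r}<\infty ,
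\end{equation}
and that at $\mu$-almost every $x$ there is a finite limit
\begin{equation}\label{e:pv}
\lim_{\epsilon\downarrow0}\int_{B(x,1)\setminus B(x,\epsilon)}\frac{K(x-y)}{|x-y|^2}\,d\mu(y).
\end{equation}
Then $\mu$ is $1$-rectifiable.
\end{corollary}

\begin{remark}
Area measure on $\C$ and counting measure on $\Z$ are $\Omega$-symmetric for every odd $\Omega$. Hence neither \eqref{e:Theta} nor the absence of atoms can be dropped from Theorem \ref{t:main}. Nor can \eqref{e:lambda}: for $\Omega(u)=u^3$, length on three concurrent lines meeting at equal angles is $\Omega$-symmetric; see \cite{huovinen} and \cite[Theorem 1.5]{JM1}.
\end{remark}

\subsection{Outline}
To two points $a,b$ of the support we attach a function $h_{a,b}$, which is one component of the difference of the kernels centred at $a$ and at $b$. Section \ref{s:lemmas} proves two facts about it. First, $h_{a,b}(y)$ is at least a constant times the product of the angles of the triangle $aby$. Second, symmetry gives $\int h_{a,b}\,d\mu\le 2|b-a|\,\Theta$. In Section \ref{s:flat} we see that, for three non-collinear points of the support, these facts force both $\Theta>0$ and $\Theta=0$. The proof of Theorem \ref{t:main} quotes no earlier result. Corollary \ref{c:pv} is deduced in Section \ref{s:pv}.

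The idea of comparing the symmetry conditions at two fixed points on very large balls comes from Mattila and Preiss \cite{MP}; see also the version of Jaye, Nazarov and Tolsa \cite[Section 4]{JNT}, which gives a stronger growth estimate when $\Omega$ is the identity. Villa's proof, the only earlier one we know for general $\Omega$, develops this idea with techniques of Tolsa \cite{tolsa}. It expands the kernel to second order, estimates the $\beta$-numbers in two separate regimes, and sums over dyadic cubes. Our observation is that a suitable component of the difference of kernels has a sign, so that nothing needs to be expanded. The use of a non-negative three-point quantity which detects collinearity is in the spirit of Melnikov's curvature method \cite{melnikov} and its extension in \cite{CMPT}, though the quantity here is a different one. Lemmas \ref{l:radial} and \ref{l:line} and the blow-up argument of Section \ref{s:pv} are standard (compare \cite{mat95,huovinen,villa}), and we include their proofs.

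\section{Preliminaries}

\subsection{Notation}
Balls $B(x,r)$ are open, $\ip{\cdot,\cdot}$ is the Euclidean inner product of $\C=\R^2$, and $L_{a,b}$ is the line through two distinct points $a,b$. From now on $\Omega$ is as in Theorem \ref{t:main}. We extend it to $\C$ by $\Omega(z)=\Omega(z/|z|)$ and $\Omega(0)=0$. Note that $\Theta$ is unchanged if the centre $0$ in \eqref{e:Theta} is replaced by any other point.

\subsection{Radial weights}
The radial part of the kernel plays no role in the definition of symmetry.

\begin{lemma}\label{l:radial}
Let $\mu$ be a Radon measure and $x\in\C$. If the condition
\begin{equation}\label{e:annuli}
\int_{B(x,R)\setminus B(x,r)}|y-x|^p\,\Omega(y-x)\,d\mu(y)=0\quad\text{for all } 0<r<R
\end{equation}
holds for one $p\in\R$, then it holds for every $p\in\R$.
\end{lemma}

\begin{proof}
Push $|y-x|^p\,\Omega(y-x)\,d\mu(y)$ forward under $y\mapsto|y-x|$. This defines a complex measure $\sigma_p$ on each compact subinterval of $(0,\infty)$, and \eqref{e:annuli} says that $\sigma_p=0$. Since $d\sigma_p(t)=t^p\,d\sigma_0(t)$, this does not depend on $p$.
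\end{proof}

For $p\ge0$ the integrand is locally bounded and vanishes at $x$, so the annuli in \eqref{e:annuli} may be replaced by balls. Thus \eqref{e:annuli} holds exactly when $x$ is a point of symmetry (take $p=1$), and an $\Omega$-symmetric measure satisfies
\begin{equation}\label{e:sym}
\int_{B(x,r)}\Omega(y-x)\,d\mu(y)=0\quad\text{for all } x\in\spt\mu \text{ and } r>0 .
\end{equation}

\section{Two preparatory lemmas}\label{s:lemmas}

For distinct points $a,b\in\C$ define the bounded Borel function
\[
h_{a,b}(y):=\ip{\Omega(y-a)-\Omega(y-b),\,\Omega(b-a)} .
\]

\begin{lemma}\label{l:triangle}
We have $h_{a,b}\ge0$ on $\C$. If $y\notin L_{a,b}$ and $\alpha,\beta,\gamma$ are the angles of the triangle $aby$ at $a,b,y$ respectively, then
\begin{equation}\label{e:angles}
h_{a,b}(y)\ge4(\lambda/\pi)^3\,\alpha\beta\gamma>0 .
\end{equation}
If in addition $|y-a|\ge|b-a|$, then
\begin{equation}\label{e:far}
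h_{a,b}(y)\ge\Big(\frac{\lambda\sin\alpha}{\pi}\Big)^3\,\frac{|b-a|}{|y-a|} .
\end{equation}
\end{lemma}

\begin{proof}
If $y=a+t(b-a)$ with $t\in\R$, oddness gives $h_{a,b}(y)=\sgn t-\sgn(t-1)\ge0$.

Let $y\notin L_{a,b}$. The directions of the four vectors
\[
b-a,\qquad y-a,\qquad y-b,\qquad a-b
\]
lie in this order on a half circle, and cut it into arcs of lengths $\alpha,\gamma,\beta$. Being continuous and injective, $\Omega$ maps this half circle homeomorphically onto an arc. The endpoints of that arc are $\pm\Omega(b-a)$, so it is again a half circle. The images of our three arcs are therefore consecutive arcs whose lengths $\alpha',\gamma',\beta'$ add up to $\pi$, and \eqref{e:lambda} gives $\alpha'\ge\lambda\alpha$, $\gamma'\ge\lambda\gamma$, $\beta'\ge\lambda\beta$. Now
\[
h_{a,b}(y)=\ip{\Omega(y-a),\Omega(b-a)}+\ip{\Omega(y-b),\Omega(a-b)}=\cos\alpha'+\cos\beta' .
\]
Three angles with sum $\pi$ satisfy the classical identity
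\[
\cos\alpha'+\cos\beta'+\cos\gamma'=1+4\sin\frac{\alpha'}2\,\sin\frac{\beta'}2\,\sin\frac{\gamma'}2 .
\]
As $\cos\gamma'\le1$, and $\sin(t/2)\ge t/\pi$ for $0\le t\le\pi$, we obtain \eqref{e:angles}.

If $|y-a|\ge|b-a|$, then $|y-b|\le2|y-a|$, and the law of sines yields
\[
\alpha\beta\gamma\ge\sin\alpha\,\sin\beta\,\sin\gamma
=\sin^3\alpha\,\frac{|y-a|\,|b-a|}{|y-b|^2}
\ge\sin^3\alpha\,\frac{|b-a|}{4|y-a|} .
\]
This gives \eqref{e:far}.
\end{proof}

\begin{lemma}\label{l:integral}
If $\mu$ is $\Omega$-symmetric and $a,b\in\spt\mu$ are distinct, then
\[
\int h_{a,b}\,d\mu\le2|b-a|\,\Theta .
\]
\end{lemma}

\begin{proof}
Put $\ell=|b-a|$, $m(r)=\mu(B(a,r))$ and $I(r)=\int_{B(a,r)}h_{a,b}\,d\mu$. We have
\[
B(a,r)\subset B(b,r+\ell)\subset B(a,r+2\ell).
\]
Applying \eqref{e:sym} to the first two of these balls, we find
\[
\int_{B(a,r)}\big(\Omega(y-a)-\Omega(y-b)\big)\,d\mu(y)=\int_{B(b,r+\ell)\setminus B(a,r)}\Omega(y-b)\,d\mu(y).
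\]
Since $|\Omega|\le1$, it follows that $I(r)\le m(r+2\ell)-m(r)$ for all $r>0$. Moreover $I$ is non-decreasing, because $h_{a,b}\ge0$. So for $R>r$ and $n=\lfloor(R-r)/(2\ell)\rfloor$,
\[
n\,I(r)\le\sum_{k=0}^{n-1}I(r+2k\ell)\le m(r+2n\ell)\le m(R).
\]
Dividing by $R$ and taking the lower limit as $R\to\infty$, we get $I(r)\le2\ell\,\Theta$. Now let $r\to\infty$.
\end{proof}

\section{Flatness of the measure}\label{s:flat}

Let $\mu$ be as in Theorem \ref{t:main}. The two lemmas of this section are the two assertions of that theorem.

\begin{lemma}\label{l:collinear}
The support of $\mu$ is contained in a line.
\end{lemma}

\begin{proof}
Suppose that $a,b,c\in\spt\mu$ are not collinear. By \eqref{e:angles}, $h_{a,b}$ is positive on a neighbourhood of $c$. Hence $\int h_{a,b}\,d\mu>0$, and Lemma \ref{l:integral} gives $\Theta>0$.

Let $2\eta\in(0,\pi/2]$ be the angle between $L_{a,b}$ and $L_{a,c}$. Every line through $a$ makes an angle of at least $\eta$ with one of these two lines. So by \eqref{e:far} and the non-negativity of both functions, there is $\kappa>0$ such that
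\[
h_{a,b}(y)+h_{a,c}(y)\ge\frac{\kappa}{|y-a|}\quad\text{whenever } |y-a|\ge\rho:=\max\{|b-a|,|c-a|\}.
\]
By Lemma \ref{l:integral} and \eqref{e:Theta}, the function $1/|y-a|$ is then $\mu$-integrable outside $B(a,\rho)$. For $R>s\ge\rho$ we have
\[
\frac{\mu(B(a,R))}{R}\le\frac{\mu(B(a,s))}{R}+\int_{|y-a|\ge s}\frac{d\mu(y)}{|y-a|} .
\]
Letting first $R\to\infty$ and then $s\to\infty$, we obtain $\Theta=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:line}
If $\mu$ has no atoms, then it is flat.
\end{lemma}

\begin{proof}
Parametrise a line containing $\spt\mu$ by $t\mapsto x_0+te$, with $e\in\bS$, and regard $\mu$ as a measure on $\R$. Since $\Omega(te)=(\sgn t)\,\Omega(e)$ and $\Omega(e)\ne0$, condition \eqref{e:sym} reads
\begin{equation}\label{e:balance}
\mu((x-r,x))=\mu((x,x+r))\quad\text{for all } x\in\spt\mu \text{ and } r>0 .
\end{equation}
If $\spt\mu\ne\R$, some complementary interval has an endpoint $x\in\spt\mu$. For small $r$ one side of \eqref{e:balance} is zero, hence both are. As $x$ is not an atom, $\mu((x-r,x+r))=0$, which is impossible. Thus $\spt\mu=\R$, and \eqref{e:balance} says that any two adjacent intervals of equal length have equal measure. Consequently every dyadic interval of length $2^{-n}$, $n\ge0$, has measure $2^{-n}\mu([0,1))$, and $\mu$ is a positive multiple of Lebesgue measure.
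\end{proof}

The proof of Theorem \ref{t:main} is complete.

\section{An application to principal values}\label{s:pv}

We deduce Corollary \ref{c:pv} by the blow-up argument of \cite{mat95,villa}. Let $T_{x,r}[\mu]$ be the image of $\mu$ under $y\mapsto(y-x)/r$. Following Preiss \cite{preiss}, we write $\Tan(\mu,x)$ for the set of non-zero Radon measures which are weak limits of sequences $c_iT_{x,r_i}[\mu]$ with $c_i>0$ and $r_i\downarrow0$. A measure is $1$-rectifiable if it is absolutely continuous with respect to $\cH^1$ and is carried by countably many Lipschitz curves. We use the following textbook facts.

\begin{theorem}[{\cite[Lemma 14.7, Theorems 14.16 and 16.7]{mattila}}]\label{t:tangents}
Let $\mu$ be a Radon measure in $\C$ satisfying \eqref{e:density} at $\mu$-almost every point.
\begin{enumerate}
\item For $\mu$-almost every $x$, each $\nu\in\Tan(\mu,x)$ is Ahlfors $1$-regular, and $T_{z,1}[\nu]\in\Tan(\mu,x)$ for all $z\in\spt\nu$.
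\item If, for $\mu$-almost every $x$, all measures in $\Tan(\mu,x)$ are flat, then $\mu$ is $1$-rectifiable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Corollary \ref{c:pv}]
Fix a point $x$ at which \eqref{e:density} holds, the limit \eqref{e:pv} exists, and the conclusion of Theorem \ref{t:tangents}(1) holds. Let $\nu=\lim_i c_iT_{x,r_i}[\mu]$ belong to $\Tan(\mu,x)$. Weak convergence bounds the sequence $c_i\mu(B(x,r_i))$, so $c_ir_i$ is bounded by \eqref{e:density}. If $0<r<R$ and $\nu$ gives no mass to $\partial B(0,r)\cup\partial B(0,R)$, then
\[
\int_{B(0,R)\setminus B(0,r)}\frac{\Omega(y)}{|y|}\,d\nu(y)
=\lim_{i\to\infty}c_ir_i\int_{B(x,Rr_i)\setminus B(x,rr_i)}\frac{\Omega(y-x)}{|y-x|}\,d\mu(y)=0,
\]
by the Cauchy criterion for the limit \eqref{e:pv}. Only countably many radii were excluded, and the left-hand side is left-continuous in $r$ and in $R$. Hence it vanishes for all $0<r<R$. By Lemma \ref{l:radial}, the origin is a point of symmetry of every measure in $\Tan(\mu,x)$.

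Applying this to $T_{z,1}[\nu]$ for $z\in\spt\nu$, we see that $\nu$ is $\Omega$-symmetric. It is also Ahlfors $1$-regular, and so it is flat by Theorem \ref{t:main}. The corollary now follows from Theorem \ref{t:tangents}(2).
\end{proof}

\end{document}
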